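# A short explicit construction of graphs with few paths of length $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon proved that for every $k\ge2$ there are graphs with $n$ vertices and $\Omega_k(n^{1+1/k})$ edges in which any two vertices are joined by a bounded number of paths of length $k$. The known proofs use random polynomials and algebraic geometry. We define such a graph by a formula and verify it using only linear algebra. The number of paths is at most $(k+1)^{3k}$.

## 1. Introduction

Let $\theta_{k,\ell}$ consist of $\ell$ internally disjoint paths of length $k$ with the same endpoints. Faudree and Simonovits [8] proved that $\mathrm{ex}(n,\theta_{k,\ell})=O_{k,\ell}(n^{1+1/k})$. Explicit graphs of matching density are known for $k=2,3,5$ with $\ell=2$ (see [1, 12]), and for $k=4$ with $\ell=3$ by Verstraëte and Williford [11].

Conlon [7] showed that the bound is tight for every $k$ once $\ell$ is large in terms of $k$. His graphs have at most $\ell$ paths of length $k$, disjoint or not, between any two vertices. I know of two routes to this theorem.

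* Conlon's proof uses Bukh's random algebraic method [3]. It combines a high-moment estimate, a decomposition of varieties into absolutely irreducible pieces, the Lang–Weil bound and a deletion step. It was extended by Bukh and Conlon [5] and by Bukh and Tait [6]. Conlon remarks that heuristics suggest $\ell=k^{O(k^2)}$ might be possible, but that his method falls well short of this.
* Yang [13, Section 4], adapting a dimension count of Bukh [4], treats all balanced rooted graphs, including paths, without the Lang–Weil bound. The graph is again given by random polynomials. The proof uses generic points and transcendence degree, a uniform bound on the fibres of a quasi-finite morphism, and Chevalley's theorem. It gives no explicit $\ell$.

We prove Conlon's theorem in the following form.

**Theorem.** *For all $k\ge2$ and $n\ge2$ there is an explicit graph with $n$ vertices and at least $\frac1{16}n^{1+1/k}$ edges in which any two vertices are joined by at most $(k+1)^{3k}$ paths of length $k$. In particular,*
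$$\mathrm{ex}(n,\theta_{k,\ell})\ge\tfrac1{16}\,n^{1+1/k}\qquad\text{for all }\ell>(k+1)^{3k}.$$

**What is new.** The proof uses no probability and no algebraic geometry, and it relies on none of the cited papers. It consists of a block triangular matrix, Cramer's rule and a count of monomials. To my knowledge it also gives the first explicit construction for general $k$, and the first bound of the form $\ell=k^{O(k)}$. Unlike the arguments of [5, 13], it is specific to paths.

**The idea.** The edges are coloured by field elements. Crossing an edge of colour $c$ applies a linear map of low degree in $c$, followed by a translation carrying a high power $c^Q$. The colours $c_1,\dots,c_k$ of a path with given ends therefore satisfy $k$ equations that are linear in $c_1^Q,\dots,c_k^Q$, with coefficients of low degree. We choose the maps so that this system is invertible whenever consecutive colours differ. Each $c_i^Q$ is then a rational function of low degree in the colours, and this leaves boundedly many solutions.

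**Related ideas.** Graphs defined by triangular systems of equations go back to Wenger [12] and to Lazebnik and Ustimenko [9]. The induction behind (5) below is the familiar degree-growth argument for products of transvections over a polynomial ring, as in Nagao's theorem [10]. The lemma in Section 3 adapts the standard monomial count for systems $X_i^Q=R_i(X)$ to allow a denominator. Such systems with large $Q$ appear, for example, in the work of Borisov and Sapir [2].

## 2. The graph

Fix $k\ge2$ and put $Q=(k+1)^2$. Let $q$ be a power of $2$ and let $F=\mathbb F_q$, so that addition and subtraction coincide. Let $e_1,\dots,e_k$ be the standard basis of $F^k$, and set $e_i=0$ for $i>k$. For $c\in F$ and $j\ge0$ put
$$w_j(c)=e_{2j+1}+c\,e_{2j+2}.$$
Define a linear map $T_c$ and an affine map $g_c$ on $F^k$ by
$$T_c\,x=x+\sum_{1\le j<k/2}(c\,x_{2j-1}+x_{2j})\,w_j(c),\qquad g_c(x)=T_c\,x+c^Q\,w_0(c).$$

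**Let $G_q$ be the graph on $F^k$ in which each $x$ is joined to $g_c(x)$ for every $c\ne0$.** We call $c$ the colour of this edge.

Directly from the definition, for all $b,c\in F$ and $j\ge0$,
$$T_c\,w_j(b)=w_j(b)+(b+c)\,w_{j+1}(c).\tag{1}$$
In particular, $T_c$ fixes every $w_j(c)$. Now $g_c(x)=x+y$, where $y$ is a linear combination of the $w_j(c)$. Hence
$$g_c(g_c(x))=g_c(x)+T_c\,y=x+y+y=x,$$
so $g_c$ is an involution. The first two coordinates of $y$ are $c^Q$ and $c^{Q+1}$, so for $c\neq0$ the vector $y$ is nonzero and determines $c$. Thus $G_q$ is a simple $(q-1)$-regular graph on $q^k$ vertices, and each vertex meets exactly one edge of each colour.

## 3. A counting lemma

Degree always means total degree.

**Lemma.** *Let $\Delta,R_1,\dots,R_k\in F[X_1,\dots,X_k]$ have degree less than $Q$. Suppose that every point $\mathbf c=(c_1,\dots,c_k)$ of a set $S\subseteq F^k$ satisfies*
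$$\Delta(\mathbf c)\ne0\qquad\text{and}\qquad\Delta(\mathbf c)\,c_i^Q=R_i(\mathbf c)\quad(1\le i\le k).\tag{2}$$
*Then $|S|\le\big((k+1)Q\big)^k$.*

**Proof.** Let $V_d$ be the space of functions $S\to F$ given by polynomials of degree at most $d$, and put $D=(k+1)Q$. We claim that $\Delta\cdot V_D\subseteq V_{D-1}$. Let $\mu$ be a monomial of degree at most $D$.

* If $\mu=X_i^Q\mu'$ for some $i$ and some monomial $\mu'$, then $\Delta\mu$ agrees on $S$ with $R_i\mu'$. This has degree less than $Q+(D-Q)=D$.
* Otherwise $\deg\mu<kQ$, so $\Delta\mu$ itself has degree less than $D$.

This proves the claim.

Since $\Delta$ has no zero on $S$, multiplication by $\Delta$ is injective. So $\dim V_D\le\dim V_{D-1}$, which forces $V_D=V_{D-1}$. Hence $V_{D-1}$ is closed under multiplication by each $X_i$, and it therefore contains all polynomial functions on $S$. By interpolation, every function on the finite set $S$ is polynomial. Thus $|S|=\dim V_{D-1}$. This is at most the number of monomials of degree less than $D$, which is at most $D^k$. $\square$

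## 4. Proof of the theorem

Fix two vertices $u,v$ of $G_q$. Given a path of length $k$ from $u$ to $v$, let $z$ be the vertex reached after $\lceil k/2\rceil$ steps. Number the colours of the edges outwards from $z$: they are $c_1,c_3,c_5,\dots$ towards $u$, and $c_2,c_4,c_6,\dots$ towards $v$. Consecutive edges have different colours, so
$$c_1\ne c_2\qquad\text{and}\qquad c_i\ne c_{i+2}\quad(1\le i\le k-2).\tag{3}$$
The vector $\mathbf c=(c_1,\dots,c_k)$ determines the path. Let $S$ be the set of vectors that arise in this way. We show that the lemma applies to $S$.

**Step 1: a linear system.** Walking to $z$ from each end gives
$$(g_{c_1}g_{c_3}\cdots)(u)=z=(g_{c_2}g_{c_4}\cdots)(v).$$
Expanding both sides with $g_c(x)=T_cx+c^Qw_0(c)$, we obtain
$$\sum_{i=1}^k c_i^Q\,m_i=(T_{c_1}T_{c_3}\cdots)\,u+(T_{c_2}T_{c_4}\cdots)\,v,\tag{4}$$
where
$$m_{2j+1}=T_{c_1}T_{c_3}\cdots T_{c_{2j-1}}\,w_0(c_{2j+1}),\qquad m_{2j+2}=T_{c_2}T_{c_4}\cdots T_{c_{2j}}\,w_0(c_{2j+2}).$$
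For $j=0$ the products of the $T$'s are empty. Let $M$ be the $k\times k$ matrix with columns $m_1,\dots,m_k$. For example, when $k=4$,
$$M=\begin{pmatrix}1&1&1&1\\ c_1&c_2&c_3&c_4\\ 0&0&c_1+c_3&c_2+c_4\\ 0&0&c_1(c_1+c_3)&c_2(c_2+c_4)\end{pmatrix}.$$

**Step 2: $M$ is invertible.** Let $E_j$ be the span of $e_1,\dots,e_{2j}$, with $E_0=\{0\}$. For any $a_0,\dots,a_j\in F$,
$$T_{a_0}\cdots T_{a_{j-1}}\,w_0(a_j)\ \in\ (a_0+a_1)(a_1+a_2)\cdots(a_{j-1}+a_j)\,w_j(a_0)+E_j.\tag{5}$$
This is trivial for $j=0$. For the induction step, apply $T_{a_0}$ to the statement for $a_1,\dots,a_j$. Then use (1), together with $w_{j-1}(a_1)\in E_j$ and $T_{a_0}E_{j-1}\subseteq E_j$.

By (3) and (5), modulo $E_j$ the column $m_{2j+1}$ is a nonzero multiple of $w_j(c_1)$, and $m_{2j+2}$ is a nonzero multiple of $w_j(c_2)$. So $M$ is block upper triangular. After scaling the columns by nonzero constants, its diagonal blocks are copies of
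$$\begin{pmatrix}1&1\\ c_1&c_2\end{pmatrix},$$
followed by one block $(1)$ if $k$ is odd. Since $c_1\ne c_2$, we have $\det M\neq0$.

**Step 3: Cramer's rule.** The entries of $T_c$ are polynomials of degree at most $2$ in $c$, and those of $w_0(c)$ have degree at most $1$. So, as polynomials in $c_1,\dots,c_k$, the entries of $m_i$ have degree at most $i\le k$. Those of the right side of (4) have degree at most $2\lceil k/2\rceil\le k+1$.

Let $\Delta=\det M$, and let $R_i$ be the determinant obtained by replacing the $i$th column of $M$ with the right side of (4). These polynomials are the same for all paths from $u$ to $v$, and they have degree at most $k(k+1)<Q$. By Step 2 and Cramer's rule, every $\mathbf c\in S$ satisfies (2). The lemma now shows that the number of paths of length $k$ from $u$ to $v$ is
$$|S|\le\big((k+1)Q\big)^k=(k+1)^{3k}.$$

**Step 4: all values of $n$.** If $n\ge2^k$, let $q$ be the largest power of $2$ with $q^k\le n$. Take $\lfloor n/q^k\rfloor$ disjoint copies of $G_q$, and add isolated vertices to reach $n$ vertices. At least $n/2$ vertices have degree $q-1\ge q/2>n^{1/k}/4$, so there are at least $n^{1+1/k}/16$ edges. Every path lies within one copy, so the bound of Step 3 still holds.

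If $2\le n<2^k$, take a matching with $\lfloor n/2\rfloor\ge n/3>n^{1+1/k}/6$ edges. It has no path of length $k$. $\square$
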